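# Finite-time criterion and exact model for the transition to localization of light in three dimensions

Claude

*Autonomous unpublished manuscript*

**Whether disorder can halt light in three dimensions [1,2] is commonly judged by watching a pulse spread. Sperling et al. [3] inferred a localization transition in TiO₂ powders from a plateau in the pulse width, but the signal was later traced to fluorescence [4]. Simulations [5,6] and a microwave experiment [7] have since given strong evidence in other media, necessarily for finite samples and times. Proofs for Maxwell's equations cover the localized side, near photonic band gaps [8,9]. Here we prove, for vector waves in a broad class of random dielectrics, that sufficiently good confinement to a region of size $L$ for a time of order $L^3\ln L$ implies localization for all time. The growth exponent of the squared outer width of a pulse is therefore zero at localized frequencies and at least 2/3 at all others. This is the critical value of scaling theory, and twice the best earlier bound known to us, which was obtained for electrons [10]. We also construct an idealized medium in which Maxwell's equations reduce exactly to the Anderson model. Combined with a recent theorem on extended states [11], it exhibits the transition in a single sample as the wavelength is tuned.**

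The squared width of a pulse is expected to grow as $t$ under diffusion, to grow as $t^{2/3}$ at the critical point, and to saturate under localization [12,13]. This underlies the transverse confinement method [3,14]. Its weak point is that a plateau could end after the observation does. Thouless's argument [15] suggests waiting for the inverse level spacing of the occupied volume, which is proportional to $L^3$. Germinet and Klein [10] proved that slow spreading implies localization for Schrödinger operators, but their bound corresponds to a time $L^6$.

We reach the Thouless scale, up to a logarithm, for light. Divide space into cells $x+[0,1)^3$ with $x\in\mathbb Z^3$, set the vacuum speed of light and $\mu$ to one, and let

$$\varepsilon(\mathbf r)=v_x\,\varepsilon_x(\mathbf r)\quad\text{in cell }x. \tag{1}$$

The patterns $\varepsilon_x$ are independent and identically distributed (i.i.d.), with values between 1 and a fixed constant. They may describe grains of any shape and contrast. The factors $v_x$ are i.i.d., independent of the patterns, and have a bounded density $\rho$ on an interval $[v_-,v_+]\subset(0,\infty)$, which may be arbitrarily narrow. No band gap is assumed. For $\Psi=(\sqrt\varepsilon\,\mathbf E,\mathbf H)$, Maxwell's equations read

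$$i\partial_t\Psi=M\Psi,\qquad M=\begin{pmatrix}0&iD\\-iD^*&0\end{pmatrix},\qquad D=\varepsilon^{-1/2}\,\nabla\times .$$

A pulse has a smooth spectrum $g$, compactly supported at positive frequencies, and evolves with $U(t)=g(M)e^{-iMt}$. Its mean intensity and time-averaged widths are

$$I(x,t)=\mathbb E\|\chi_xU(t)\chi_0\|_2^2,\qquad \sigma_p(T)^p=\frac1{NT}\int_0^T\sum_x|x|^pI(x,t)\,dt . \tag{2}$$

Here $\chi_x$ restricts to cell $x$ and $\mathbb E$ is the ensemble average. The Hilbert–Schmidt norm $\|\cdot\|_2$ sums incoherently over the sources in cell 0. The total $N=\sum_xI(x,t)$ is finite [9] and conserved, and we consider pulses with $N>0$. The usual mean square width is $\sigma_2^2$. Large $p$ probes the outer part of the photon cloud, whose exponent we define, following Ref. [10], as

$$a=\lim_{p\to\infty}\liminf_{T\to\infty}\frac{\ln\sigma_p^2(T)}{\ln T}.$$

As in Refs. [3,14], uniform absorption contributes a factor $e^{-t/\tau_a}$, which drops out when the profile is normalized at each time.

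We call a frequency *localized* if it lies in an open interval $\Omega$ for which

$$\mathbb E\sup_F\|\chi_xF(M)\chi_0\|_2^2\le Ce^{-\sqrt{|x|}}, \tag{3}$$

where $F$ ranges over Borel functions that vanish outside $\Omega$ and satisfy $|F|\le1$. If all frequencies in the support of $g$ are localized, finitely many such intervals cover it. Every $\sigma_p$ is then bounded for all time, and $a=0$.

Our first result is a converse that needs only a finite sample and a finite time. Let $\Lambda_L=(-L/2,L/2)^3$, with $L$ a multiple of 6. Let $\chi_{\rm in}$ restrict to $\Lambda_{L/3}$ and $\chi_{\rm out}$ to the exterior of $\Lambda_{2L/3}$. We measure the light that leaks out of the centre by

$$\mathcal E_L=\max_{\text{cells }x\text{ of }\Lambda_{L/3}}\ \int_0^{T_L}\mathbb E\|\chi_{\rm out}U(t)\chi_x\|_2^2\,dt,\qquad T_L=BL^3\ln L . \tag{4}$$

*Result 1. Let $g(\omega)\ne0$. There are constants $B$ and $L_0$, depending only on $\omega$, $g$ and the bounds on $\varepsilon_x$, $v_x$ and $\rho$, with the following property. If $\mathcal E_L\le L^{-27}$ for a single $L\ge L_0$, then $\omega$ is a localized frequency of the infinite medium. The leak may be evaluated either in that medium or in open samples $\Lambda_L$ surrounded by vacuum.*

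The proof (see Methods) uses neither a scaling hypothesis nor a self-consistent approximation. Suppose, for example, that the profile stays below $C_0e^{-|x|/\xi}$ with $\xi\ge2$. Then $\mathcal E_L\le CT_L\xi^3e^{-L/(12\xi)}$, and the test is passed when $L$ is a large multiple of $\xi\ln\xi$. Such a plateau is thus conclusive once it has lasted a time of order $\xi^3\ln^4\xi$. Moreover, the test is an upper bound on an absolute intensity. An added incoherent signal such as fluorescence can narrow a normalized profile, but it can only increase the leak.

At a frequency that is not localized, the test must fail at every large scale. This forces a minimum rate of spreading.

*Result 2. If $g(\omega)\neq0$ at some frequency that is not localized, then for every $p>0$ and all large $T$,*

$$\sigma_p^2(T)\ge c_p\left(\frac{T}{\ln T}\right)^{2/3}T^{-20/p}\quad\text{with }c_p>0,\qquad\text{so that}\quad a\ge\frac23 . \tag{5}$$

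This applies in particular at every mobility edge. The proof also covers the electronic Anderson model, where it raises the bound $a\ge1/3$ of Ref. [10] to $a\ge2/3$. Scaling theory predicts equality for a pulse that contains critical but no diffusive frequencies [12,13]. We therefore expect 2/3 to be optimal, although we do not prove this.

We now turn to a medium in which both behaviours can be shown to occur. It is a cubic network of empty coaxial lines of unit length in a perfect conductor, similar in kind to those of Ref. [16]. The junctions are filled with an ideal zero-index material, $\varepsilon=\mu=0$, which acts as an electromagnetic point [17]. Lines between neighbouring nodes have admittance 1. Each node also carries an open and a shorted stub of length 1/2, with respective admittances

$$Y_x^\pm=\tfrac12(1+W\pm w_x).$$

The $w_x$ are independent and uniform on $[-W,W]$. The disorder is purely geometric, since it resides in the radii of the inner conductors of the stubs.

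Mappings from networks to tight-binding models are well known [18], but the effective disorder generally depends on frequency. The pair of stubs removes this dependence. For $g$ supported in $(0,\pi)$, the three-dimensional Maxwell equations then have an exact solution with node voltages

$$u(t)=g(\Theta)e^{-i\Theta t}\delta_0,\qquad \Theta=\arccos\frac KZ,\qquad (Ku)_x=\sum_{|y-x|=1}u_y+w_xu_x , \tag{6}$$

where $Z=7+W$. The operator $K$ is the Anderson Hamiltonian. Its spectrum is almost surely $[-6-W,6+W]$, so the network has the band $|Z\cos\omega|\le6+W$. A probe at the mouth of a line joining $x$ to a neighbour records an intensity proportional to $|u_x|^2$. We accordingly use Eqs. (2)–(4) with $M=\Theta$ and with nodes in place of cells.

*Result 3. Results 1 and 2 hold for the infinite network, with constants depending on $\omega$, $g$ and $W$. For large $W$ its whole band is localized. For each sufficiently small $W>0$:*

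*(i) there is a frequency interval in which every pulse satisfies $\sigma_2^2(T)\ge cT^{2/3}$ for large $T$, with $c>0$;*

*(ii) there is a frequency $\omega_c$ strictly inside the band such that every pulse supported in $(\omega_c,\pi)$ has bounded widths, while every pulse with $g(\omega_c)\ne0$ obeys Eq. (5).*

Shortening the wavelength thus takes one sample from unlimited spreading to a permanent plateau, without leaving the band. Parts (i) and (ii) use the delocalization theorem of the preprint [11], which we state in Methods and do not reprove. Nothing else depends on it. The edge $\omega_c$ is defined dynamically, and we do not claim that the interval in (i) reaches it.

In conclusion, confinement of light over a finite time can establish Anderson localization, and a time of order $L^3\ln L$ suffices. Where localization fails, the outer width grows with at least the critical exponent. Both statements hold for the full vector field and are unaffected by uniform absorption. The network realizes the wavelength-driven transition sought in Ref. [3], in infinite volume and for unlimited times.

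Several limits remain. Our widths refer to the bulk rather than to the exit face of a slab. The power 27 is not optimized and demands more dynamic range than present experiments offer. The dispersionless zero-index junctions are an idealization. Finally, we do not decide whether any particular powder passes the test.

**Methods**

Throughout, $C$ and $c$ are positive constants independent of $L$, and $O(L^{-\infty})$ denotes a deterministic bound smaller than any power of $L$. Operator norms carry no subscript. In the dielectric, $\varepsilon_-\le\varepsilon\le\varepsilon_+$, and $M_L$ and $S_L$ are the operators $M$ and $S=D^*D$ on $\Lambda_L$ with periodic boundary conditions. In the network, $K_L$ is the restriction of $K$ to $\Lambda_L$ and $M_L=\arccos(K_L/Z)$. In the two cases we write

$$R_L=(S_L-\omega^2)^{-1}\qquad\text{or}\qquad R_L=(K_L-Z\cos\omega)^{-1}.$$

The operator $\Gamma$ restricts to the belt $\overline\Lambda_{L-1}\setminus\Lambda_{L-3}$.

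We use the bootstrap multiscale theorem of Germinet and Klein [19]. It provides a scale $L_1$ such that, if

$$\mathbb P\big(\|\Gamma R_L\chi_{\rm in}\|\le L^{-7}\big)>1-841^{-3} \tag{7}$$

for one $L\ge L_1$ divisible by 6, then the bound (3) holds for functions of $S$ near $\omega^2$, or of $K$ near $Z\cos\omega$. Its hypotheses are standard for $K$. For $S$, ergodicity and independence of distant boxes follow from Eq. (1). The required local resolvent inequalities and eigenfunction expansion hold for any $\varepsilon$ bounded above and below [9]. The remaining hypotheses are bounds on the mean number of eigenvalues, and follow from Eq. (8) below.

The conclusion passes from $S$ to $M$. For $F$ supported near $\omega>0$, the four blocks of $F(M)$ have the forms $f(S)$, $Df(S)$, $f(S)D^*$ and $Df(S)D^*$, with bounded functions $f$ supported near $\omega^2$. Integration by parts against a cutoff gives $\|\chi_xD\Phi\|\le C(\|\tilde\chi_xS\Phi\|+\|\tilde\chi_x\Phi\|)$, where $\tilde\chi_x$ covers cell $x$ and its neighbours. This removes the factors $D$ and, on taking adjoints, $D^*$. Result 1 therefore follows once we verify Eq. (7).

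We first show that resonances are rare. For small $\delta$, locally uniformly in $\omega$,

$$\mathbb E\,\#\{\text{eigenvalues of }M_L\text{ within }\delta\text{ of }\omega\}\le C\delta L^3 . \tag{8}$$

For the network this is Wegner's estimate [20]. The earlier estimates for Maxwell's equations [8,9] have $L^6$ in place of $L^3$, which would not give the exponent 2/3. We combine spectral averaging [20] with the observation that a fixed number of test fields per cell detects every mode.

Let $(\mathbf E_n,\mathbf H_n)$ be a mode with frequency $\omega_n\in[\omega/2,2\omega]$, normalized by $\int\varepsilon|\mathbf E_n|^2=\|\mathbf H_n\|^2=1$. Since $\nabla\cdot\mathbf H_n=0$,

$$\|\nabla\mathbf H_n\|^2=\|\nabla\times\mathbf H_n\|^2\le\omega_n^2\varepsilon_+ .$$

Hence at least half of $\|\mathbf H_n\|^2$ lies at wave vectors $|\mathbf q|\le q_n=\omega_n\sqrt{2\varepsilon_+}$. Faraday's law gives $\omega_n|\hat{\mathbf H}_n|\le|\mathbf q||\hat{\mathbf E}_n|$. The part $\mathbf E_<$ of $\mathbf E_n$ at these wave vectors therefore has $\|\mathbf E_<\|^2\ge1/(4\varepsilon_+)$.

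Cut each cell into cubes of side $1/m$, and let $\Pi$ project onto fields that are constant on each cube. Poincaré's inequality gives $\|(1-\Pi)\mathbf E_<\|\le(q_n/m)\|\mathbf E_<\|$, so

$$\|\mathbf E_<\|^2=\langle\mathbf E_<,\mathbf E_n\rangle\le\|\mathbf E_<\|\left(\|\Pi\mathbf E_n\|+\frac{q_n}{m\sqrt{\varepsilon_-}}\right).$$

For a large $m$ independent of $L$, we obtain $\|\Pi\mathbf E_n\|^2\ge1/(16\varepsilon_+)$. The range of $\Pi$ has an orthonormal basis of $3m^3L^3$ fields $\phi$, each supported in one cell. With $z=\omega^2+i\eta$ and $0<\eta\le3\omega^2/4$, expansion in modes gives

$$\#\{n:|\omega_n^2-\omega^2|\le\eta\}\le32\,\varepsilon_+\eta\sum_\phi{\rm Im}\,\langle\phi,(\nabla\times\nabla\times-z\varepsilon)^{-1}\phi\rangle . \tag{9}$$

Fix $\phi$ in cell $x$, and fix all randomness except $v_x$. For ${\rm Im}\,y>0$, set

$$\psi=\big[\nabla\times\nabla\times-z\varepsilon(1-\chi_x)-y\,\varepsilon_x\chi_x\big]^{-1}\phi,\qquad G(y)=\langle\phi,\psi\rangle .$$

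The bracket has strictly negative imaginary part, so $G$ is well defined and analytic. Also ${\rm Im}\,G\ge{\rm Im}\,y\,\|\chi_x\psi\|^2\ge{\rm Im}\,y\,|G|^2$, which implies $|G|\le1/{\rm Im}\,y$. By the Herglotz representation, $G(y)=\int d\nu(s)/(s-y)$ for a positive measure $\nu$ of mass at most one. The summand in Eq. (9) is ${\rm Im}\,G(zv_x)$. Its average over $v_x$ is at most

$$\|\rho\|_\infty\int d\nu(s)\int_{\mathbb R}\frac{\eta v_+\,dv}{(s-\omega^2v)^2+\eta^2v_-^2}\le\frac{\pi v_+\|\rho\|_\infty}{v_-\omega^2}.$$

Summing over $\phi$ and taking $\eta=3\omega\delta$ proves Eq. (8).

Next we isolate the resonant part of $R_L$. In the dielectric, $R_L$ is the magnetic block of $Q(M_L)$ with $Q(\theta)=1/[\omega(\theta-\omega)]$. In the network, $R_L=Q(M_L)$ with $Q(\theta)=1/[Z(\cos\theta-\cos\omega)]$ on $(0,\pi)$. In both cases $Q$ has a single, simple pole. As $g(\omega)\neq0$, there is a constant $A$ such that

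$$Q(\theta)=A\,\frac{g(\theta)}{\theta-\omega}+r(\theta) \tag{10}$$

with $r$ smooth. Choose a smooth cutoff $\zeta$ with bounded gradient, equal to 1 on $\Lambda_{3L/4}$ and to 0 outside $\Lambda_{5L/6}$. For cells $x$ of $\Lambda_{L/3}$ we claim that

$$\|\Gamma r(M_L)\chi_{\rm in}\|+\|(\zeta g(M)-g(M_L))\chi_x\|=O(L^{-\infty}), \tag{11}$$

$$\|(M_L\zeta-\zeta M)\Psi\|\le C\|\chi_{\rm out}\Psi\|+O(L^{-\infty})\|\Psi\| . \tag{12}$$

In the dielectric, write $g$ and $r$ as Fourier integrals over $e^{-i\theta t}$. Both transforms are integrable and decay faster than any power, because both functions are square integrable and all their derivatives are integrable. By the finite speed of light, a field starting in $\Lambda_{L/3}$ stays in $\Lambda_{2L/3}$ for $|t|\le cL$, and evolves identically under $M$ and $M_L$ during that time. This gives Eq. (11). The operator in Eq. (12) is multiplication by a bounded matrix supported where $\nabla\zeta\neq0$. Neither argument involves the medium outside $\Lambda_L$, which may therefore be vacuum.

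In the network, $M$, $g(M)$ and $r(M)$ are smooth functions of $K$ on $[-6-W,6+W]$. They are approximated to $O(L^{-\infty})$ by polynomials of degree at most $L/30$. On a vector supported in $\Lambda_{2L/3}$, such a polynomial gives the same result for $K$ and $K_L$, and the result is supported in $\Lambda_{3L/4}$. Both claims follow. The same argument applies to the electronic model, $M=K$.

We can now compare the real pulse with the pulse $U_L(t)=g(M_L)e^{-iM_Lt}$ in the closed box. The difference $\Delta(t)=(\zeta U(t)-U_L(t))\chi_x$ obeys

$$i\partial_t\Delta=M_L\Delta+(\zeta M-M_L\zeta)U(t)\chi_x .$$

Since $\Gamma\zeta=0$, Duhamel's formula with Eqs. (11) and (12) gives, for $0\le t\le T_L$,

$$\|\Gamma U_L(t)\chi_x\|\le\|\Delta(t)\|\le CX_x+O(L^{-\infty}),\qquad X_x=\int_0^{T_L}\|\chi_{\rm out}U(s)\chi_x\|\,ds .$$

Put $X^2=\sum_xX_x^2$, summed over the cells of $\Lambda_{L/3}$. The Cauchy–Schwarz inequality yields

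$$\|\Gamma U_L(t)\chi_{\rm in}\|\le CX+O(L^{-\infty}),\qquad \mathbb EX^2\le L^3T_L\mathcal E_L . \tag{13}$$

The next step recovers the resolvent at a real frequency from a finite time record, with an exponentially small error. It is the source of the gain over Ref. [10], whose strategy of verifying Eq. (7) from the dynamics we follow. Take $\delta=\kappa L^{-3}$ with a small constant $\kappa$. By Eq. (8), $M_L$ has no eigenvalue within $\delta$ of $\omega$, except with probability at most $\frac12 841^{-3}$.

Let $\tau=2e/\delta$ and $n=\lceil11\ln L\rceil$. With $B=24e/\kappa$ we have $n\tau\le T_L$. Let $h(t)$ be the probability that a sum of $n$ independent variables, each uniform on $[0,\tau]$, exceeds $t$. Then $0\le h\le1$, and integration by parts gives

$$\frac1\lambda=i\int_0^{n\tau}h(t)e^{-i\lambda t}dt+\frac{k(\lambda)^n}{\lambda},\qquad k(\lambda)=\frac1\tau\int_0^\tau e^{-i\lambda t}dt . \tag{14}$$

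For $|\lambda|\ge\delta$ we have $|k|\le2/(\tau\delta)=1/e$, so the last term of the identity is at most $L^{-8}/\kappa$ in modulus. Set $\lambda=M_L-\omega$ in Eq. (14) and multiply by $g(M_L)$. Outside the exceptional event, Eqs. (10), (11) and (13) give

$$\|\Gamma R_L\chi_{\rm in}\|\le CT_LX+CL^{-8}.$$

If $\mathcal E_L\le L^{-27}$, then $\mathbb E(T_LX)^2\le B^3L^{-15}\ln^3L$. By Markov's inequality, $CT_LX$ exceeds $\frac12L^{-7}$ with probability at most $C'L^{-1}\ln^3L$. For $L$ beyond a constant $L_0\ge L_1$, this probability is below $\frac12841^{-3}$ and $CL^{-8}\le\frac12L^{-7}$. Equation (7) holds, which proves Result 1.

For Result 2, let $L$ be the largest multiple of 6 with $T_L\le T$. For large $T$ we have $L\ge L_0$, $L\ge c(T/\ln T)^{1/3}$ and $L^3\le T$. Since $\omega$ is not localized, Result 1 forces $\mathcal E_L>L^{-27}\ge T^{-9}$. Cells outside $\Lambda_{2L/3}$ are at least $L/6$ away from those of $\Lambda_{L/3}$. Translation invariance of the ensemble therefore gives

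$$\int_0^T\sum_{|x|\ge L/6}I(x,t)\,dt>T^{-9},\qquad\text{hence}\qquad \sigma_p(T)^p\ge\frac{(L/6)^p}{N\,T^{10}} .$$

This is Eq. (5).

It remains to solve the network. Each junction is a small chamber in the metal with a conducting bead at its centre. Eight narrow tubes of radius $b$ leave it, six along the axes and two along $\pm(1,1,1)$. Tube $\ell$ contains a coaxial rod of radius $b_\ell$ attached to the bead, which sets its admittance $Y_\ell=2\pi/\ln(b/b_\ell)$. The zero-index material fills the chamber and the tubes up to flat ports, where the empty lines begin. A shorted stub ends on a metal plate. In an open stub, the rod ends inside a zero-index cap.

By Poynting's theorem, solutions that are square integrable together with their curls are determined in the lines by their initial values there. It thus suffices to exhibit one. In cylindrical coordinates $(\varrho,\varphi,s)$ on a line leaving node $x$, take

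$$\mathbf E=\frac{V_\ell(s,t)}{\varrho\ln(b/b_\ell)}\,\hat{\boldsymbol\varrho},\qquad \mathbf H=\frac{J_\ell(s,t)}{2\pi\varrho}\,\hat{\boldsymbol\varphi}.$$

These fields satisfy the wall conditions. They solve Maxwell's equations exactly when $Y_\ell\partial_tV_\ell=-\partial_sJ_\ell$ and $\partial_tJ_\ell=-Y_\ell\partial_sV_\ell$. With $u(t)$ from Eq. (6) and $f=(\sin\Theta)^{-1}u(t)$, a solution is

$$V_\ell=[\sin((1-s)\Theta)f]_x\pm[\sin(s\Theta)f]_y,$$

$$J_\ell=iY_\ell\big\{[\cos((1-s)\Theta)f]_x\mp[\cos(s\Theta)f]_y\big\}.$$

For a line to a neighbour $y$ we use the upper signs, and the expressions written from its two ends agree. For the stubs we put $y=x$, with upper signs for the open one and lower signs for the shorted one. At $s=1/2$ this gives $J_\ell=0$ and $V_\ell=0$, respectively. At $s=0$ all eight voltages equal $u_x$. Since $6+Y_x^++Y_x^-=Z$ and $Y_x^+-Y_x^-=w_x$,

$$\sum_\ell J_\ell(0,t)=i\,[(Z\cos\Theta-K)f]_x=0 . \tag{15}$$

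Inside a junction, Maxwell's equations require curl-free fields whose tangential components match at the ports. Take $\mathbf E=-u_x\nabla\Phi$, where $\Phi$ is a Lipschitz function equal to 1 on the bead and rods, to 0 on the outer wall, and to $\ln(b/\varrho)/\ln(b/b_\ell)$ on each port.

For $\mathbf H$, start from the Biot–Savart field of currents $J_\ell(0,t)$ flowing from the centre to infinity along the eight axes. By Eq. (15) it is curl-free away from the axes, which lie inside the metal throughout the junction. On port $\ell$ it has circulation $J_\ell$, so its tangential part differs from that of the line field by the surface gradient of a single-valued function. We extend these functions into the junction with cutoffs and subtract their gradients.

In the cap of an open stub, $\mathbf E$ is constructed in the same way and $\mathbf H=0$. The normal components of $\varepsilon\mathbf E$ and $\mu\mathbf H$ vanish on both sides of every port. The constructions are uniformly bounded in terms of the port voltages and currents, so the fields are square integrable. This establishes Eq. (6).

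Result 3 now rests on two theorems about $K$. First, $\mathbb E\sup_F|\langle\delta_x,F(K)\delta_0\rangle|$ decays exponentially in $|x|$, where $|F|\le1$ and $F$ is supported in a suitable interval [21]. For every $W>0$ this interval can be taken around $-6-W$, and for large $W$ it can be taken to contain the whole spectrum. This gives Eq. (3) near the top of the frequency band, and in the whole band for large $W$. Second, by Ref. [11] there are $e_0\in(0,1/100)$ and $W_0>0$ such that, for each $0<W<W_0$, the interval $(-6+e_0/2,-6+e_0)$ almost surely lies in the spectrum of $K$ and the spectrum there is purely absolutely continuous.

Let $g\not\equiv0$ be supported where $Z\cos\omega$ lies in the latter interval. We apply the argument of Guarneri and Last [22]. By translation invariance, $u=g(\Theta)\delta_0$ is nonzero with positive probability. Fix such a sample, for which the spectral measure of $u$ with respect to $\Theta$ has a density. Let $u'$ be the spectral part of $u$ on which this density is at most $m_0$, with $m_0$ chosen so that $\alpha=\|u'\|^2>0$. The Cauchy–Schwarz inequality for spectral densities and Plancherel's theorem give $\int|u'_x(t)|^2dt\le2\pi m_0$ for every $x$.

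Let $P$ restrict to $|x|\le R$, with $R\ge1$. The average of $\|Pu'(t)\|^2$ over $[0,T]$ is then at most $54\pi m_0R^3/T$. Also,

$$\alpha=\langle u'(t),u(t)\rangle\le\|Pu'(t)\|\,\|u\|+\sqrt\alpha\,\|(1-P)u(t)\| .$$

If $R$ is a small, sample-dependent multiple of $T^{1/3}$, the first term averages to at most $\alpha/2$. The average of $\|(1-P)u(t)\|^2$ is then at least $\alpha/4$, and the averaged second moment is at least $\alpha R^2/4$. Fatou's lemma carries the resulting $T^{2/3}$ bound over to the ensemble average, which proves (i).

By (i), some frequency is not localized. The set of such frequencies is closed, lies in the band, and avoids a neighbourhood of its top. Let $\omega_c$ be its largest element. It lies above the bottom of the band, because the support of $g$ in (i) does and contains such a frequency. All frequencies in $(\omega_c,\pi)$ are localized, and Result 2 applies at $\omega_c$. This proves (ii).
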